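\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ist}{\mathcal I_{\rm st}}
\newcommand{\Sol}{\mathsf P^\eps}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[Cubic--quintic solitons beyond the Ehrenfest time]
{Soliton Dynamics beyond the Ehrenfest Time for the Cubic--Quintic
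Nonlinear Schr\"odinger Equation with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical cubic--quintic Schr\"odinger equation on
$\R^3$ with an at most quadratic potential. If the mass of the ground
state $P_\omega$ has positive slope in $\omega$, the solution issued from
a modulated $P_\omega$ remains a soliton for $t\le c/\eps$, up to an
error $O(\eps^2)$ in $L^2$ and $O(\eps^2(1+t))$ in $H^1$. After a
correction of size $\eps^2$ of the datum, the $H^1$ error is $O(\eps^2)$
for times longer than every power of $1/\eps$, and up to $e^{c/\eps}$ for
analytic potentials. We show that the order $\eps^2$, the range of
frequencies and the time $e^{c/\eps}$ are optimal. The main tool is an
adiabatic invariant which is equivalent to the mass of the radiation.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the long time behavior, for small $\eps>0$, of
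solitary waves of
\begin{equation}\label{eqn}
i\eps\partial_tu^\eps=-\eps^2\Delta u^\eps+V(x)u^\eps+g(u^\eps),
\qquad g(u)=-|u|^2u+|u|^4u,\qquad x\in\R^3.
\end{equation}
For $0<\omega<3/16$, let $P_\omega\in H^1(\R^3)$ be the unique positive
radial solution of $-\Delta P+\omega P+g(P)=0$ (see \cite{KOPV}), and put
\[
m_\omega:=\|P_\omega\|_2^2,\qquad
\Sol_{q,p,\theta}(x):=e^{\frac i\eps p\cdot(x-q)+i\theta}
P_\omega\Big(\frac{x-q}\eps\Big).
\]
The natural initial condition is
\begin{equation}\label{datum}
u^\eps(0)=\Sol_{x_0,\xi_0,\theta_0}.
\end{equation}
One expects the solution to keep this form, with $(q,p)$ following the
flow of $h(x,\xi)=|\xi|^2+V(x)$:
\begin{equation}\label{flow}
\dot x=2\xi,\qquad\dot\xi=-\nabla V(x),\qquad (x(0),\xi(0))=(x_0,\xi_0).
\end{equation}
Errors are measured in the norms
\[
\|f\|_{L^2_\eps}^2:=\eps^{-3}\|f\|_2^2,\qquad
\|f\|_{H^1_\eps}^2:=\eps^{-3}\|f\|_2^2+\eps^{-1}\|\nabla f\|_2^2.
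\]

For power nonlinearities, this picture was justified on bounded time
intervals by Bronski and Jerrard \cite{BJ} and Keraani \cite{Ke}.
Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS} treated general
nonlinearities under a slope condition, with error $O(\eps)$. Ardila and
Carles \cite{AC} recently considered \eqref{eqn}. They prove that
$u^\eps(t)$ is within $C_T\eps$ of $\Sol_{x(t),\xi(t),\theta(t)}$ in
$H^1_\eps$ on each fixed interval $[0,T]$, provided that $\omega$ belongs
to a set $\mathcal I_+$. The frequencies in $\mathcal I_+$ are those for
which $\frac{d}{d\omega}m_\omega>0$ and $P_\omega$ has negative energy
and is, up to symmetries, the only energy minimizer of its mass.

The most precise results we know for general trajectories are those of
Holmer and Zworski \cite{HZ} for the one-dimensional cubic equation and
of Datchev and Ventura \cite{DV} for the Hartree equation. They give an
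error $O(\eps^{2-\delta})$ up to the Ehrenfest time
$t\le c\delta|\log\eps|$. Longer times have been reached in special
regimes. In \cite{JFGS} the potential is confining, and the time grows as
the classical energy tends to zero, up to $t\sim\eps^{-1/2}$. Gang and
Sigal \cite{GS} prove asymptotic stability near a minimum of $V$ under
spectral hypotheses. Bambusi and Maspero \cite{BM} reach all polynomial
times for a small Schwartz potential and a slow soliton, assuming that
there are no internal modes or threshold resonances. Here the potential
and the velocity are of order one, and the slope condition is the only
spectral hypothesis.

As in \cite{AC}, we always assume
\begin{equation}\tag{H1}\label{H1}
V\in C^\infty(\R^3;\R),\qquad\inf V>-\infty,\qquad
\partial^\beta V\in L^\infty\ \text{ for }|\beta|\ge2.
\end{equation}
We call $V$ \emph{analytic} if, in addition, it extends holomorphically
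to a strip $\{|\IM x|<\rho\}$ on which $D^2V$ is bounded. Let
$\Sigma=\{u\in H^1:|x|u\in L^2\}$. We use the Cauchy theory of \cite{AC}:
each datum in $\Sigma$ generates a unique solution of \eqref{eqn} in
$C(\R;\Sigma)\cap L^6_{\rm loc}(\R;L^{18})$, which conserves mass and
energy and obeys the usual balance laws for mass and momentum. Define
\[
\Ist:=\Big\{\omega\in(0,\tfrac3{16}):\tfrac{d}{d\omega}m_\omega>0\Big\},
\qquad
\kappa_\omega:=\frac1{6m_\omega}\int|y|^2P_\omega^2,\qquad
V_\eps:=V+\eps^2\kappa_\omega\Delta V.
\]

\begin{remark}
The inclusion $\mathcal I_+\subset\Ist$ is strict. Indeed, let
$E(\omega)$ be the free energy of $P_\omega$. By \cite{KOPV}, $E$ is
analytic, $E'=-\frac\omega2\frac d{d\omega}m_\omega$, and $-E$ has the
sign of $\frac d{d\omega}\|R_\omega\|_2^2$, where $R_\omega$ is the
rescaled soliton of that paper. Moreover $\|R_\omega\|_2^2$ is analytic
and attains its minimum at some $\omega_1$. Immediately to the left of
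$\omega_1$ we thus have $E>0$ and $E'<0$, so these frequencies lie in
$\Ist\setminus\mathcal I_+$. It is conjectured in \cite{KOPV,LR} that
$\Ist$ is an interval $(\omega_*,3/16)$, and a proof is claimed in
\cite{ZWZ}. Nothing below depends on this.
\end{remark}

Our first theorem concerns the datum \eqref{datum}.

\begin{theorem}[Dynamics up to time $1/\eps$]\label{main}
Let $\omega\in\Ist$. There are $c,C>0$ such that, for small $\eps$, the
solution of \eqref{eqn}--\eqref{datum} can be written as
$u^\eps(t)=\Sol_{q(t),p(t),\theta(t)}+w^\eps(t)$ for $0\le t\le c/\eps$,
where $q,p,\theta$ are $C^1$ functions,
\begin{equation}\label{err}
\|w^\eps(t)\|_{L^2_\eps}\le C\eps^2,\qquad
\|w^\eps(t)\|_{H^1_\eps}\le C\eps^2(1+t),
\end{equation}
and
\begin{equation}\label{ode}
\begin{gathered}
|\dot q-2p|+|\dot p+\nabla V_\eps(q)|+|q(0)-x_0|+|p(0)-\xi_0|\le C\eps^3,\\
|h(q,p)-h(x_0,\xi_0)|\le C\eps^2.
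\end{gathered}
\end{equation}
\end{theorem}

Thus the accuracy $O(\eps)$ of \cite{AC} persists up to $t=c/\eps$. On
that scale the trajectory has to be described by differential
inequalities, since \eqref{flow} may be exponentially unstable. For
shorter times the center can be prescribed.

\begin{corollary}[Explicit trajectories]\label{cor}
In the setting of Theorem~\ref{main}, let $(x^\eps,\xi^\eps)$ solve
\eqref{flow} with $V_\eps$ in place of $V$. Then, for $0\le t\le c/\eps$,
\[
\|u^\eps(t)-\Sol_{x(t),\xi(t),\theta(t)}\|_{H^1_\eps}\le C\eps e^{Ct},
\qquad
\|u^\eps(t)-\Sol_{x^\eps(t),\xi^\eps(t),\theta(t)}\|_{H^1_\eps}
\le C\eps^2e^{Ct}.
\]
\end{corollary}

The first bound extends the main theorem of \cite{AC} to all of $\Ist$.
The second gains a power of $\eps$, through the same correction of the
potential as in \cite{HZ}.

The time $1/\eps$ comes from radiation of size $\eps^2$, which is emitted
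because $P_\omega$ is not adapted to the curvature of $V$ at $x_0$. Once
this mismatch is removed, the soliton lives much longer.

\begin{theorem}[Superpolynomial and exponential times]\label{long}
Let $\omega\in\Ist$. There are $C>0$, times $T_\eps$ with
$\eps^NT_\eps\to\infty$ for every $N$, and data $u_0^\eps\in\Sigma$ with
\[
\|u_0^\eps-\Sol_{x_0,\xi_0,\theta_0}\|_{H^1_\eps}\le C\eps^2,\qquad
\|xu_0^\eps\|_{L^2_\eps}\le C,
\]
such that, for small $\eps$, the corresponding solution satisfies
\[
\sup_{0\le t\le T_\eps}
\|u^\eps(t)-\Sol_{q(t),p(t),\theta(t)}\|_{H^1_\eps}\le C\eps^2
\]
with $C^1$ parameters obeying \eqref{ode}. If $V$ is analytic, one can
take $T_\eps=e^{c/\eps}$ for some $c>0$. If $\partial^\beta V(x_0)=0$ for
all $|\beta|\ge2$, the first assertion holds for the datum \eqref{datum}
itself.
\end{theorem}

The last theorem shows that the accuracy, the range of frequencies and
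the exponential time cannot be improved.

\begin{theorem}[Optimality]\label{sharp}\leavevmode
\begin{enumerate}
\item Let $\omega\in\Ist$ and $D^2V(x_0)\ne0$. There is $c>0$ such that,
for small $\eps$, the solution of \eqref{eqn}--\eqref{datum} satisfies
\[
\sup_{0\le t\le\eps}\ \inf_{q,p,\theta}
\|u^\eps(t)-\Sol_{q,p,\theta}\|_{L^2_\eps}\ge c\eps^2.
\]
\item Let $\omega\in(0,\frac3{16})\setminus\Ist$ and $x_0=\xi_0=0$. There
is a radial $V\in C_c^\infty$ such that, whatever $c,C>0$ and the
parameters $q,p,\theta$, \eqref{err} fails on $[0,c/\eps]$ for small
$\eps$. If $\frac d{d\omega}m_\omega<0$, the $H^1_\eps$ distance from
$u^\eps(t)$ to the family $\{\Sol_{q,p,\theta}\}$ reaches a value
independent of $\eps$ at a time $O(\eps|\log\eps|)$.
\item Let $\omega\in(0,\frac3{16})$ and
$V(x)=(\Lambda-1+\Lambda|x|^2)e^{-|x|^2}$, with $\Lambda$ large depending
on $\omega$. For every $K\ge1$ there is $C>0$ such that the following
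holds for small $\eps$. If a solution of \eqref{eqn} satisfies
$\|xu^\eps(0)\|_{L^2_\eps}\le K$ and
\[
\inf_{|q|\le1,\ |p|\le K,\ \theta\in\R}
\|u^\eps(t)-\Sol_{q,p,\theta}\|_{H^1_\eps}\le K\eps
\qquad(0\le t\le T),
\]
then $T\le e^{C/\eps}$.
\end{enumerate}
\end{theorem}

The potential in (iii) is analytic and has a nondegenerate local minimum
at the origin. For $x_0=\xi_0=0$, \eqref{ode} forces $|q|\le1$. Hence no
choice of $u_0^\eps$ in Theorem~\ref{long} can give more than
$e^{C/\eps}$, and neither our estimates nor that of \cite{AC} can hold
uniformly for all times. The soliton leaks out of the well by tunneling,
a phenomenon studied in one dimension in \cite{FS}. One question is left
open: for the uncorrected datum \eqref{datum}, we do not know whether the
time $c/\eps$ and the factor $1+t$ in \eqref{err} are optimal.

We now describe the method. The linearized energy of the radiation is not
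conserved, since the soliton accelerates, and estimating it by Gronwall's
lemma stops at the Ehrenfest time. We use instead the classical analogue
of the number of Bogoliubov quasiparticles. This quadratic form coincides
with the mass far from the soliton, so the potential does not affect it
there. Near the soliton it is protected by the spectral gap between
positive and negative frequencies. We correct it so that it is conserved,
at the linear level, up to $O(\eps^\infty)$ or $O(e^{-c/\eps})$. Once the
$L^2$ norm is controlled, the energy norm grows at most linearly.

Several ingredients are borrowed. The modulation with symplectic
orthogonality follows \cite{We,FGJS,HZ}. The iteration with Cauchy
estimates is Neishtadt's \cite{Nei}; see \cite{KW} for its use on slow
manifolds. The corrected form comes from a superadiabatic projection in
the sense of Nenciu \cite{Nen}. Stabilizing a slow manifold by an
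adiabatic invariant is a known principle in finite dimensions \cite{BH}.

\subsection*{Organization of the paper}
Section~\ref{prel} contains the spectral analysis of the ground state and
the iteration lemma. The corrected soliton and the adiabatic invariant
are built in Section~\ref{constr}. Theorems~\ref{main} and~\ref{long} and
Corollary~\ref{cor} are proved in Section~\ref{dyn}, and
Theorem~\ref{sharp} in Section~\ref{opt}.

\subsection*{Notation}
We write $(f_1,f_2)=\RE\int f_1\bar f_2$, and $\perp$ refers to this real
product. The Hermitian product of $L^2(\R^3;\C^2)$ is
$\langle\cdot,\cdot\rangle$. We set
$H^k_\beta=e^{-\beta\langle y\rangle}H^k$ and $\alpha=\sqrt\omega/2$. The
real differential of $g$ is $g'$, and
$n_\Phi(r)=g(\Phi+r)-g(\Phi)-g'(\Phi)r$. For bounded $\Phi$ we have
$|n_\Phi(r)|\lesssim|r|^2+|r|^5$.

All proofs are carried out for $U(s,X)=u^\eps(\eps s,\eps X)$, which
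turns the scaled norms into the usual ones. With $H=-\Delta+V(\eps X)$,
equation \eqref{eqn} becomes
\[
\partial_sU=F(U):=-i\big(HU+g(U)\big)=-i\cE'(U),
\]
where $\cE(U)=\frac12(HU,U)-\frac14\|U\|_4^4+\frac16\|U\|_6^6$. The
momentum $\mathcal P(U)=\IM\int\bar U\nabla U$ satisfies
$\partial_s\mathcal P(U)=-\eps\int\nabla V(\eps X)|U|^2$.

\section{Preliminaries}\label{prel}

\subsection{Spectral analysis}
Write $P=P_\omega$ and $L_\omega=-\Delta+\omega+g'(P)$. For real
$r_1,r_2$ we have $L_\omega(r_1+ir_2)=L_+r_1+iL_-r_2$, where
\[
L_+=-\Delta+\omega-3P^2+5P^4,\qquad L_-=-\Delta+\omega-P^2+P^4.
\]
We use the following facts from \cite{KOPV,LR}. The map
$\omega\mapsto P_\omega\in H^1$ is analytic, and
$P\lesssim e^{-\sqrt\omega|y|}$. The operator $L_-$ is nonnegative with
kernel $\R P$. The operator $L_+$ has exactly one negative eigenvalue,
which is simple, and its kernel is spanned by the $\partial_jP$. By the
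implicit function theorem in radial weighted spaces, $\mu\mapsto P_\mu$
is then analytic near $\omega$ with values in $H^k_\beta$, for every $k$
and every $\beta<\sqrt\omega$. Note also that $L_+\partial_\omega P=-P$
and $L_-(y_jP)=-2\partial_jP$.

\begin{lemma}\label{lor}
Let $e,f\in H^1$ be real, with $e\notin\ker L_+$, $(L_+e,e)\le0$ and
$(L_+e,f)=0$. Then $(L_+f,f)>0$ unless $f\in\R e+\ker L_+$.
\end{lemma}

\begin{proof}
Suppose that $(L_+f,f)\le0$ and $f\notin\R e$. The form of $L_+$ is then
nonpositive on the plane spanned by $e$ and $f$. This plane contains a
nonzero vector orthogonal to the negative eigenfunction. That vector lies
in $\ker L_+$, and it is not a multiple of $e$.
\end{proof}

The essential spectrum of $L_\pm$ is $[\omega,\infty)$. By the usual weak
compactness argument, strict positivity of these forms on a closed
subspace therefore implies $H^1$ coercivity on it.

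Until the end of Section~\ref{dyn}, $\omega\in\Ist$. Set
\[
\mathcal T=\operatorname{span}_\R\{\partial_jP,\ iy_jP,\
\partial_\omega P,\ iP\},\qquad\mathcal X=(i\mathcal T)^\perp.
\]
Since $\frac d{d\omega}m_\omega\ne0$, the form $(if_1,f_2)$ is
nondegenerate on $\mathcal T$, and $L^2=\mathcal T\oplus\mathcal X$.
Lemma~\ref{lor} with $e=\partial_\omega P$ gives Weinstein's inequality
\cite{We}:
\begin{equation}\label{coer}
(L_\omega r,r)\ge c\|r\|_{H^1}^2,\qquad r\in\mathcal X\cap H^1.
\end{equation}

\subsection{The sign of the linearized operator}
Let $\vec r=(r,\bar r)$ and $J=\operatorname{diag}(1,-1)$. Let $G(\Phi)$
be the Hermitian matrix that sends $\vec r$ to
$\overrightarrow{g'(\Phi)r}$. Its entries are polynomials in
$\Phi,\bar\Phi$ that vanish to second order at $0$. The equation
$i\partial_sr=L_\omega r$ reads $i\partial_s\vec r=\cH\vec r$, where
\[
\cH=J\mathcal L,\qquad\mathcal L=-\Delta+\omega+G(P).
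\]
Let $\fB$ be the Banach algebra of operators that are bounded on
$H^k_\beta(\R^3;\C^2)$ for $k\in\{0,\pm1\}$ and
$\beta\in\{0,\pm\alpha\}$. Let $\fK$ be the Banach space of operators
bounded from $H^k_{-\alpha}$ to $H^k_\alpha$ for the same $k$. It is a
two-sided ideal of $\fB$, stable under adjoints. Identities involving
$\cH$ are understood between operators from $H^1$ to $H^{-1}$.

\begin{lemma}\label{sign}
There is $S_0\in\fB$ with the following properties.
\begin{enumerate}
\item $S_0^2=1$, $[\cH,S_0]=0$ and $S_0-J\in\fK$.
\item $\langle JS_0\vec r,\vec r\,\rangle\ge c\|r\|_2^2$ for
$r\in\mathcal X$.
\item On $\fK_o:=\{A\in\fK:AS_0=-S_0A\}$ there is a bounded linear map
$\mathcal C:\fK_o\to\fK_o$ such that $[\cH,\mathcal CA]=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb T$ and $\mathbb X=(J\mathbb T)^\perp$ be the complex spans
of the images of $\mathcal T$ and $\mathcal X$ under $r\mapsto\vec r$.
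The space $\mathbb T$ is invariant under $\cH$, and $\cH^2=0$ on it. By
\eqref{coer}, $\mathbb X^1=\mathbb X\cap H^1$ is a Hilbert space for the
product $\langle\mathcal L\cdot,\cdot\rangle$. Define a bounded
self-adjoint operator $T$ on this space by
$\langle\mathcal LTf,f'\rangle=\langle Jf,f'\rangle$ for
$f'\in\mathbb X^1$. Both sides vanish for $f'\in\mathbb T$, so
$\cH Tf=f$. Hence $\cH$ acts on $\mathbb X^1$ as the self-adjoint
operator $T^{-1}$, whose spectrum avoids $(-2\gamma_0,2\gamma_0)$ for
some $\gamma_0\in(0,\omega/2]$. It follows that
$R(\tau)=(\cH-\gamma_0-i\tau)^{-1}$ exists on $H^1$ for $\tau\in\R$, with
norm $O(\langle\tau\rangle^{-1})$.

Let $R_\infty(\tau)$ be the same resolvent for $J(-\Delta+\omega)$. Its
entries are convolutions with $\pm e^{-k_\pm|y|}/(4\pi|y|)$, where
$k_\pm^2=\omega\mp(\gamma_0+i\tau)$ and
$\RE k_\pm-\alpha\gtrsim\langle\tau\rangle^{1/2}$. Thus
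$\|R_\infty\|_\fB\lesssim\langle\tau\rangle^{-1}$, and $R_\infty$ maps
$H^k_\beta$ to $H^{k+2}_\beta$ uniformly in $\tau$. With
$\mathcal U=JG(P)\in\fK$, the identity
\[
R=R_\infty-R_\infty\mathcal UR_\infty
+R_\infty\mathcal UR\,\mathcal UR_\infty
\]
now gives $\|R(\tau)\|_\fB\lesssim\langle\tau\rangle^{-1}$. Define
\[
S_0=\lim_{N\to\infty}\frac1\pi\int_{-N}^NR(\tau)\,d\tau
\qquad\text{(strongly on $H^1$).}
\]
By the spectral theorem, $S_0=\operatorname{sgn}T$ on $\mathbb X^1$,
while $S_0=-1$ on $\mathbb T$. The same limit for $R_\infty$ equals $J$.
Therefore $S_0-J=-\frac1\pi\int R\,\mathcal UR_\infty\,d\tau$, and this
integral converges in $\fK$. This proves (i).

The form $\mathsf b(f,f')=\langle JS_0f,f'\rangle$ is bounded on $L^2$
and equals $\langle\mathcal L|T|f,f'\rangle$ on $\mathbb X^1$. So it is
Hermitian and nonnegative on $\mathbb X$. Let $\Pi$ be the projection
onto $\mathbb X$ along $\mathbb T$. For $f\in\mathbb X$ and
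$f'=S_0\Pi Jf\in\mathbb X$ we have $\mathsf b(f',f)=\|f\|_2^2$. The
Cauchy--Schwarz inequality gives
$\|f\|_2^4\lesssim\mathsf b(f,f)\|f\|_2^2$, which is (ii).

Finally set $\mathcal CA=\frac1{2\pi}\int RAS_0R\,d\tau$. This belongs to
$\fK_o$, because $R$ commutes with $S_0$. From $[\cH,RA'R]=[A',R]$ we
obtain $[\cH,\mathcal CA]=\frac12[AS_0,S_0]=A$.
\end{proof}

\subsection{An iteration lemma}
For $z\in\R^7$, let $\Delta(z,\lambda)\subset\C^7$ be the open polydisc
of center $z$ and radius $\lambda$. For $\cD\subset\R^7$, put
$\cD_\lambda=\bigcup_{z\in\cD}\Delta(z,\lambda)$.

\begin{lemma}\label{iter}
Let $\mathbb B$ be a complex Banach space, and give $\mathbb B^7$ the
maximum norm. Let
$\mathcal F:\cD_\lambda\times\mathbb B\times\mathbb B^7\to\mathbb B$ be
holomorphic, with $\|\mathcal F(z,0,0)\|\le R_0/2$ and
\[
\|\mathcal F(z,f,\Xi)-\mathcal F(z,f',\Xi')\|
\le\tfrac14\|f-f'\|+K\|\Xi-\Xi'\|
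\]
whenever $f,f',\Xi,\Xi'$ have norm at most $R_0$. Here $K\ge1$. Then
there is a holomorphic map $f:\cD_{\lambda/2}\to\mathbb B$ such that
\[
\|f-\mathcal F(z,f,\eps\partial_zf)\|\le R_02^{-\lambda/(8K\eps)},\qquad
\sup_{\Delta(z,\lambda/2)}\|f\|\le
2\sup_{\Delta(z,\lambda)}\|\mathcal F(\cdot,0,0)\|\quad(z\in\cD).
\]
\end{lemma}

\begin{proof}
Set $f_0=0$ and $f_{j+1}=\mathcal F(z,f_j,\eps\partial_zf_j)$. Fix
$z\in\cD$, and let $|\cdot|_j$ be the supremum norm on
$\Delta(z,\lambda-4K\eps j)$. Cauchy's inequality gives
$|\eps\partial_zf|_{j+1}\le|f|_j/(4K)$. By induction,
$|f_{j+1}-f_j|_j\le2^{-j}|f_1|_0$ and $|f_{j+1}|_j\le2|f_1|_0\le R_0$.
Take $f=f_j$ with $j=\lfloor\lambda/(8K\eps)\rfloor$.
\end{proof}

If $\mathbb B$ is the complexification of a real space and $\mathcal F$
is real on real arguments, the map $f$ so constructed is real on $\cD$.

\section{The corrected soliton and the adiabatic invariant}\label{constr}

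Adding a constant to $V$, we assume in this section and the next that
$V\ge0$. Taylor's formula then gives
$|\nabla V|^2\le2\|D^2V\|_\infty V$. The slow variables are
$z=(q,p,\mu)$, in the set
\[
\cD=\{h(q,p)\le h(x_0,\xi_0)+1,\ |\mu-\omega|\le\mu_0\}.
\]
We first fix $\mu_0$ small, and then take $\eps$ small. On $\cD$, the
quantities $p$, $V(q)$ and $\nabla V(q)$ are bounded.

We treat smooth and analytic potentials together. In the analytic case,
put $\lambda=\mu_0$ and $\tilde V=V$. In the smooth case, put
$\lambda=\eps^{1/2}$ and $\tilde V=V*\lambda^{-3}\phi(\cdot/\lambda)$,
where $\hat\phi\in C_c^\infty$ is real, even and equal to $1$ near $0$.
Then $V-\tilde V=O(\eps^\infty)$ in every $W^{k,\infty}$. In both cases
$\tilde V$ is holomorphic on $\{\max_j|\IM x_j|<\lambda\}$, and each of
its derivatives of order at least two is bounded there uniformly in
$\eps$. For a sufficiently small $c_0>0$, set
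\[
\eta=e^{-c_0\lambda/\eps}+\|V-\tilde V\|_{W^{3,\infty}}.
\]
Thus $\eta=O(\eps^\infty)$, and $\eta=e^{-c/\eps}$ in the analytic case.

Let $\chi$ be a smooth radial cutoff, supported in the unit ball and
equal to $1$ near $0$, and let $\chi^\eps(y)=\chi(\eps y/\lambda)$. Given
$b\in\R^3$ and $d\in\R$, define
\begin{gather*}
W=\tilde V(q+\eps y)-\tilde V(q)-\eps\nabla\tilde V(q)\cdot y,\qquad
\mathsf v=\chi^\eps(W+b\cdot y),\\
\mathsf e=(V-\tilde V)(q+\eps y)+(1-\chi^\eps)(W+b\cdot y),\\
D=2\eps p\cdot\nabla_q+(b-\eps\nabla\tilde V(q))\cdot\nabla_p
+d\,\partial_\mu.
\end{gather*}
If $b,d=O(\eps^2)$, then on $\cD_\lambda$ we have
$\|\mathsf v\|_{W^{2,\infty}}\lesssim\lambda^2$, and $D$ is a combination
of the $\eps\partial_{z_j}$ with bounded coefficients. On $\cD$ we have
$e^{-\alpha\langle y\rangle/2}\mathsf e=O(\eta)$ in $W^{2,\infty}$.

\begin{proposition}\label{slow}
There are maps $\varphi,b,d$ from $\cD$ to $H^4_\alpha,\R^3,\R$, with
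holomorphic extensions of size $O(\eps^2)$ on $\cD_{\lambda/2}$, such
that the following holds on $\cD$.
\begin{enumerate}
\item $\partial_z^j\varphi=O(\eps^2)$ for $|j|\le2$,
$\IM\varphi=O(\eps^3)$, and
$b=-\eps^3\kappa_\mu\nabla\Delta V(q)+O(\eps^4)$.
\item With $\Phi=P_\mu+\varphi$, the residual
\[
\mathsf R:=D\Phi+i\big[(-\Delta+\mu+\mathsf v+\mathsf e)\Phi+g(\Phi)\big]
\]
and its first derivatives in $z$ are $O(\eta)$ in $H^2_{\alpha/2}$.
\item In the smooth case, if $\partial^\beta V(x_0)=0$ for all
$|\beta|\ge2$, then $\varphi(x_0,\xi_0,\omega)=O(\eps^\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We solve approximately, for $f=(\varphi,b,d)$, the equation
\begin{equation}\label{inv}
\mathcal A_\mu f:=L_\mu\varphi+b\cdot yP_\mu-id\,\partial_\mu P_\mu
=iD\varphi-n_{P_\mu}(\varphi)-WP_\mu-\mathsf v\varphi.
\end{equation}
For $0\le\beta<\sqrt\omega$, the operator
$L_\omega:H^4_\beta\to H^2_\beta$ is Fredholm of index zero. Its kernel
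is spanned by $iP$ and the $\partial_jP$, and its range is the orthogonal
complement of the kernel. Moreover
$(y_jP,\partial_kP)=-\frac12m_\omega\delta_{jk}$ and
$(i\partial_\omega P,iP)\ne0$. Hence $\mathcal A_\omega$ is an
isomorphism from
$\{\varphi\in H^4_\beta:\varphi\perp\ker L_\omega\}\times\R^4$ onto
$H^2_\beta$. We complexify these real spaces, treating $\varphi$ and
$\bar\varphi$ as independent. Then $\mathcal A_\mu$ is an isomorphism for
complex $\mu$ near $\omega$, and \eqref{inv} is polynomial in
$(f,\eps\partial_zf)$ and holomorphic in $z$.

Let $W_k=\frac1{k!}D^k\tilde V(q)[y,\dots,y]$. Define
$f_k=(\varphi_k,b_k,d_k)$ for $k=2,3$ by
\[
\mathcal A_\mu f_2=-W_2P_\mu,\qquad
\mathcal A_\mu f_3=-W_3P_\mu+2ip\cdot\nabla_q\varphi_2.
\]
These functions and their $z$-derivatives are bounded on $\cD_\lambda$
for the weight $\beta=3\alpha/2$. For real $z$, the function $W_2P_\mu$
is real and even, so $\varphi_2$ is real and even and $b_2=0$, $d_2=0$.
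Pairing the second equation with $\partial_jP_\mu$ gives
\[
b_3=-\frac1{m_\mu}\int\nabla_yW_3\,P_\mu^2
=-\kappa_\mu\nabla\Delta\tilde V(q).
\]
By Taylor's formula, $f_*=\eps^2f_2+\eps^3f_3$ solves \eqref{inv} up to
$O(\eps^4)$ in $H^2_\alpha$, uniformly on $\cD_\lambda$.

Apply $\mathcal A_\mu^{-1}$ to \eqref{inv}, and use Lemma~\ref{iter} for
the unknown $f-f_*$, with weight $\alpha$ and $R_0=\eps^2$. The space
$H^2_\alpha$ is an algebra, and
$\|\chi^\eps y\|_{W^{2,\infty}}\lesssim1/\eps$. The Lipschitz constant is
therefore $O(\lambda^2+\eps)$ with respect to $f$, and $O(1)$ with
respect to $\eps\partial_zf$. We obtain $f=f_*+O(\eps^4)$ on
$\cD_{\lambda/2}$, solving \eqref{inv} up to $O(e^{-c\lambda/\eps})$.
Cauchy's inequality and $\lambda\ge\eps^{1/2}$ give (i).

Next, $-i\mathsf R$ is the difference of the two sides of \eqref{inv},
plus $\mathsf e\varphi+(V-\tilde V)(q+\eps y)P_\mu$. This gives (ii); the
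factor $1/\lambda$ from Cauchy's inequality is absorbed by decreasing
$c_0$.

Under the hypothesis of (iii), for $|\beta|\ge2$ and every $N$,
\[
|\partial^\beta\tilde V(q+\eps y)|\lesssim_N(\lambda+\eps|y|)^N
\qquad\text{when }z\in\Delta((x_0,\xi_0,\omega),\lambda).
\]
On this polydisc, $f_*$ and its defect in \eqref{inv} are thus
$O(\eps^\infty)$. The second bound of Lemma~\ref{iter} concludes the
proof.
\end{proof}

The linearization around $\Phi$ is governed by
\[
\cH^\eps(z)=J\big(-\Delta+\mu+\mathsf v+G(\Phi)\big).
\]

\begin{proposition}\label{adia}
There is a holomorphic map $S:\cD_{\lambda/4}\to\fB$ such that
\[
\|S-S_0\|_\fK\lesssim\mu_0,\qquad
\big\|[\cH^\eps,S]-iDS\big\|_\fB\lesssim\eta.
\]
The first implicit constant is independent of $\mu_0$.
\end{proposition}

\begin{proof}
On $\cD_{\lambda/2}$, write $\cH^\eps=\cH+B$, where
\[
B=(\mu-\omega+\mathsf v)J+J\big(G(\Phi)-G(P)\big).
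\]
The first term is $O(\mu_0)$ in $\fB$ and commutes with $J$. The second
is $O(\mu_0)$ in $\fK$. Since $S_0-J\in\fK$, the operator
$B_o=\frac12S_0[S_0,B]$ is $O(\mu_0)$ in $\fK_o$. The operator
$B_d=B-B_o$ commutes with $S_0$ and is $O(\mu_0)$ in $\fB$. Consider the
Riccati equation in $\fK_o$
\[
E:=[\cH,A]-iDA+B_o+[B_d,A]-AB_oA=0.
\]
With $A=\mathcal Cf$, it reads
\[
f=i\,\mathcal CDf-B_o-[B_d,\mathcal Cf]+(\mathcal Cf)B_o(\mathcal Cf).
\]
For small $\mu_0$, Lemma~\ref{iter} applies with $R_0=1$ and with
$\lambda/2$ in place of $\lambda$. It yields $A$ on $\cD_{\lambda/4}$
with $\|A\|_\fK\lesssim\mu_0$ and $\|E\|_\fK\lesssim\eta$.

Set $S=(1+A)S_0(1+A)^{-1}$. Expanding the products shows that
\[
\cH^\eps(1+A)-iDA=(1+A)(\cH+B_d+B_oA)+E.
\]
The operator $\cH+B_d+B_oA$ commutes with $S_0$, and
$DS=[(DA)(1+A)^{-1},S]$. Therefore
$[\cH^\eps,S]-iDS=[E(1+A)^{-1},S]$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{long}}\label{dyn}

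For $\sigma=(Q,p,\mu,\theta)\in\R^8$, put $q=\eps Q$, $z=(q,p,\mu)$, and
\[
(\Gamma_\sigma f)(X)=e^{i\theta+ip\cdot(X-Q)}f(X-Q),\qquad
U_\sigma=\Gamma_\sigma\Phi(z),\qquad Z_j=\partial_{\sigma_j}U_\sigma.
\]
The effective vector field is
\[
Y(\sigma)=\big(2p,\ b-\eps\nabla\tilde V(q),\ d,\ Y_\theta\big),\qquad
Y_\theta=\mu+|p|^2-\tilde V(q).
\]
Along a curve $\sigma(s)$, let
$\ba=(\ba_Q,\ba_p,\ba_\mu,\ba_\theta)=\partial_s\sigma-Y(\sigma)$. A
direct calculation gives
\begin{equation}\label{frame}
(i\partial_s-H)\Gamma_\sigma
=\Gamma_\sigma\big(i\partial_s+\Delta-\mu-\mathsf v-\mathsf e
-\mathcal M\big),
\end{equation}
where
$\mathcal M=i\ba_Q\cdot\nabla+\ba_p\cdot y+\ba_\theta-p\cdot\ba_Q$. In
particular,
\begin{equation}\label{tang}
\sum_jY_jZ_j=F(U_\sigma)+\Gamma_\sigma\mathsf R.
\end{equation}
Let $\sigma_0=(x_0/\eps,\xi_0,\omega,\theta_0)$ and
$\|f\|_V^2=\|f\|_{H^1}^2+\int V(\eps X)|f|^2$. Both theorems follow from
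the next statement.

\begin{proposition}\label{key}
For every $K\ge1$ there are $c,C>0$ such that the following holds for
small $\eps$. Let $\eta^{1/2}\le\delta\le\eps^2$, and let
$U(0)\in\Sigma$ satisfy $\|U(0)-U_{\sigma_0}\|_V\le K\delta$. Then
$U=U_{\sigma(s)}+w(s)$ for $0\le s\le c\eps^{-1}\delta^{-1/2}$, where
$\sigma$ is $C^1$, $|\sigma(0)-\sigma_0|\le C\delta$, $w\perp iZ_j$ for
all $j$, and
\begin{gather*}
\|w\|_2\le C\delta,\qquad\|w\|_V\le C\delta(1+\eps s),\qquad
|\ba|\le C\delta^2,\\
|\mu-\omega|+|h(q,p)-h(x_0,\xi_0)|\le C\eps^2.
\end{gather*}
\end{proposition}

\begin{proof}
The vectors $\Gamma_\sigma^{-1}Z_j$ are within $O(\mu_0)$ of the basis
$-\partial_jP-ip_jP$, $iy_jP$, $\partial_\omega P$, $iP$ of $\mathcal T$.
So the matrix $(iZ_k,Z_j)$ is uniformly invertible. The derivatives
$\partial_{\sigma_k}Z_j$ are uniformly bounded in $L^2$. By the implicit
function theorem, the conditions $w\perp iZ_j$ determine a $C^1$ curve
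$\sigma(s)$ as long as $\|w\|_2$ is small and $z$ stays inside $\cD$.
Initially, $|\sigma(0)-\sigma_0|+\|w(0)\|_V\lesssim\delta$.

Let $K_1$ be a large constant. We work on an interval $[0,s_*]$ on which
\begin{equation}\label{boot}
z\in\cD,\qquad\|w\|_2\le K_1\delta,\qquad\|w\|_V\le\delta^{1/2}.
\end{equation}
Implicit constants may depend on $K_1$. With $n=n_{U_\sigma}(w)$ and
$\rho=\Gamma_\sigma\mathsf R+\sum\ba_jZ_j$, \eqref{tang} gives
\begin{equation}\label{weq}
\partial_sU_\sigma=F(U_\sigma)+\rho,\qquad
\partial_sw=F'(U_\sigma)w-in-\rho.
\end{equation}

\emph{Step 1. The parameters.} Differentiating \eqref{tang} in
$\sigma_j$ gives
\[
\sum_kY_k\partial_{\sigma_k}Z_j=F'(U_\sigma)Z_j
+\partial_{\sigma_j}(\Gamma_\sigma\mathsf R)
-\sum_k(\partial_{\sigma_j}Y_k)Z_k.
\]
Now differentiate $(iw,Z_j)=0$ in $s$. The terms containing
$F'(U_\sigma)$ cancel, because $iF'(U_\sigma)=\cE''(U_\sigma)$ is
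symmetric. There remains
\[
(n-i\rho,Z_j)+\big(iw,\partial_{\sigma_j}(\Gamma_\sigma\mathsf R)\big)
+\sum_k\ba_k(iw,\partial_{\sigma_k}Z_j)=0.
\]
Hence $|\ba|\lesssim\eta+\|w\|_2^2+\|w\|_6^5$, and
\begin{equation}\label{mod}
|\ba|+\|\Gamma_\sigma^{-1}\rho\|_{H^2_{\alpha/2}}\lesssim\delta^2.
\end{equation}
By \eqref{boot},
\[
\|U\|_2^2=m_\mu+O(\eps^2),\qquad
\cE(U)=E(\mu)+\tfrac12m_\mu h(q,p)+O(\eps^2),
\]
where $E(\mu)$ is the free energy of $P_\mu$. Conservation of mass and
energy, together with $\frac d{d\omega}m_\omega\neq0$, yields
\begin{equation}\label{stay}
|\mu-\omega|+|h(q,p)-h(x_0,\xi_0)|\lesssim\eps^2.
\end{equation}

\emph{Step 2. A Strichartz bound.} Under \eqref{H1}, the propagator of
the linear part of \eqref{eqn} has a kernel bounded by
$C(\eps|t|)^{-3/2}$ for $|t|\le\tau_0$, with $C$ and $\tau_0$ independent
of $\eps$ \cite{Fu}. After rescaling,
$\|e^{-isH}\|_{L^1\to L^\infty}\lesssim|s|^{-3/2}$ for $|s|\le1$. So the
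endpoint Strichartz estimates \cite{KT} hold uniformly on intervals
$I\subset[0,s_*]$ of length at most one. Since
$|g(U)-g(U_\sigma)|\lesssim|w|+|w|^5$,
\[
\|w\|_{L^2_IL^6}\lesssim\|w\|_{L^\infty_IL^2}+\|\rho\|_{L^1_IL^2}
+\|w\|_{L^\infty_IL^6}^4\|w\|_{L^2_IL^6}.
\]
The last term is absorbed, by \eqref{boot}. Summing over such intervals,
\begin{equation}\label{stri}
\int_0^s\|w\|_6^2\lesssim\delta^2(1+s).
\end{equation}

\emph{Step 3. The $L^2$ norm.} Put $r=\Gamma_\sigma^{-1}w$ and
\[
\mathcal N=\tfrac12\RE\langle JS(z)\vec r,\vec r\,\rangle
=\|r\|_2^2+(\mathsf Kr,r).
\]
Since $S-J\in\fK$, we may take $\mathsf K$ real-linear, symmetric and
bounded from $H^k_{-\alpha}$ to $H^k_\alpha$ for $|k|\le1$. By the
orthogonality conditions, $r$ is within $O(\mu_0\|r\|_2)$ of
$\mathcal X$. Lemma~\ref{sign}(ii) and Proposition~\ref{adia} show that,
for small $\mu_0$, $\mathcal N$ is comparable to $\|r\|_2^2$, with
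constants independent of $K_1$.

By \eqref{frame} and \eqref{weq}, we have
$\partial_s\vec r=-i\cH^\eps\vec r+\vec f$, where
\[
f=-i(\mathsf e+\mathcal M)r-in_\Phi(r)-\Gamma_\sigma^{-1}\rho.
\]
As $r\in C(\Sigma)\cap C^1(\Sigma^*)$, we may differentiate $\mathcal N$.
Using that $J\cH^\eps$ is symmetric, we find
\[
\partial_s\mathcal N
=\tfrac12\RE\big\langle J(\partial_sS+i[\cH^\eps,S])\vec r,\vec r\,
\big\rangle+2(r+\mathsf Kr,f).
\]
Here $\partial_sS=DS+O(|\ba|/\lambda)$ by Cauchy's inequality. By
Proposition~\ref{adia}, the first term is
$O((\eta+|\ba|/\lambda)\delta^2)=O(\delta^3)$. For the second term, note
that $(r,i(\mathsf e+\mathcal M)r)=0$, while
\[
|(\mathsf Kr,i(\mathsf e+\mathcal M)r)|
+|(r+\mathsf Kr,\Gamma_\sigma^{-1}\rho)|
\lesssim\eta\delta^2+|\ba|\,\delta\|r\|_{H^1}+\delta^3\lesssim\delta^3.
\]
The term $|r|^4r$ of $n_\Phi(r)$ does not contribute to
$(r,in_\Phi(r))$. Therefore
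\begin{align*}
|(r+\mathsf Kr,in_\Phi(r))|
&\lesssim\|r\|_3^3+\|r\|_5^5+\|r\|_2\|r\|_4^2+\|r\|_{H^1}^6\\
&\lesssim\|r\|_2^{3/2}\|r\|_6^{3/2}+\|r\|_2^{1/2}\|r\|_6^{9/2}+\delta^3
\lesssim\delta^3+\delta\|w\|_6^2.
\end{align*}
Integrating and using \eqref{stri}, we obtain
\begin{equation}\label{L2}
\|w(s)\|_2^2\le C_1\delta^2+C(K_1)\delta^3(1+s),
\end{equation}
where $C_1$ does not depend on $K_1$.

\emph{Step 4. The energy norm.} Let
$\mathcal B=\cE(U)-\cE(U_\sigma)-(\cE'(U_\sigma),w)$. Expand
$\|w\|_2^2$ and $\mathcal P(w)$ in terms of $U$ and $U_\sigma$. The
conservation laws, the momentum law for $U$ and \eqref{weq} give
\begin{align*}
\partial_s\mathcal B&=(n,F(U_\sigma))-(\cE''(U_\sigma)\rho,w),\\
\partial_s\mathcal P(w)&=-2(n,\nabla U_\sigma)
-\eps\int\nabla V(\eps X)|w|^2+2(i\nabla\rho,w),\\
\tfrac12\partial_s\|w\|_2^2&=-(n,iU_\sigma)-(\rho,w).
\end{align*}
Set
$\mathcal G=\mathcal B-p\cdot\mathcal P(w)+\frac12Y_\theta\|w\|_2^2$. In
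$\partial_s\mathcal G$, the function $n$ is paired with
\[
F(U_\sigma)+2p\cdot\nabla U_\sigma-iY_\theta U_\sigma,
\]
which is $O(\eps)$ in $L^6\cap L^\infty$ by \eqref{tang}. Moreover
$|\partial_sp|+|\partial_sY_\theta|\lesssim\eps$ and
$|\nabla V|\lesssim V^{1/2}$. Hence
\[
|\partial_s\mathcal G|\lesssim\eps(\|w\|_2^2+\|w\|_6^5)
+\eps\|w\|_2\|w\|_V+\delta^3\lesssim\eps\delta(\delta+\|w\|_V).
\]
The function $\frac16|u|^6-\frac14|u|^4+|u|^2$ is convex, so
$\mathcal G\ge\frac14\|w\|_V^2-C\|w\|_2^2$. Also
$|\mathcal G(0)|\lesssim\delta^2$. Thus $N(s)=\sup_{[0,s]}\|w\|_V$
satisfies $N^2\lesssim\delta^2+\eps s\delta(\delta+N)$, which gives
\begin{equation}\label{H1b}
\|w(s)\|_V\le C(K_1)\delta(1+\eps s).
\end{equation}

\emph{Step 5. Conclusion.} For $s\le c\eps^{-1}\delta^{-1/2}$ we have
$\delta s\le c$ and $\delta\eps s\le c\delta^{1/2}$. Choose $K_1$ large,
then $c$ small, then $\eps$ small. The bounds \eqref{stay}, \eqref{L2}
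and \eqref{H1b} strictly improve \eqref{boot}. By continuity,
\eqref{boot} holds on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{key} with $\delta=\eps^2$, and recall that
$t=\eps s$. Since $\Phi-P=O(\eps^2)$ in $H^4_\alpha$, we obtain
\eqref{err}. Next,
\[
\dot q=2p+\ba_Q,\qquad\dot p=-\nabla\tilde V(q)+\eps^{-1}(b+\ba_p),\qquad
|q(0)-x_0|\lesssim\eps\delta.
\]
With Proposition~\ref{slow}(i), this gives all of \eqref{ode} except the
bound on $p(0)$. At $s=0$,
\[
m_\omega(\xi_0-p)=\mathcal P(P_\mu+\varphi+r)
=-2(i\nabla P_\mu,\varphi+r)+O(\eps^4).
\]
The orthogonality conditions give $(i\nabla P_\mu,r)=O(\eps^4)$, and
$\IM\varphi=O(\eps^3)$. Hence $p(0)=\xi_0+O(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
Take $U(0)=U_{\sigma_0}$ and $\delta=\eta^{1/2}$. Proposition~\ref{key}
applies up to $T_\eps=c\eta^{-1/4}$, and gives
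$\|w\|_V\lesssim\eta^{1/4}\le\eps^2$. The bounds \eqref{ode} follow as
above, now with $\sigma(0)=\sigma_0+O(\eps^\infty)$. This proves the
assertions in the smooth and analytic cases. For the last assertion, take
$U(0)=\Gamma_{\sigma_0}P$ and
$\delta=\eta^{1/2}+\|\varphi(x_0,\xi_0,\omega)\|_{H^4_\alpha}$. This is
$O(\eps^\infty)$ by Proposition~\ref{slow}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{ode} and Gronwall's lemma,
\[
|q-x^\eps|+|p-\xi^\eps|\lesssim\eps^3e^{Ct},\qquad
|q-x|+|p-\xi|\lesssim\eps^2e^{Ct}.
\]
For bounded momenta,
$\|\Sol_{q,p,\theta}-\Sol_{q',p',\theta}\|_{H^1_\eps}
\lesssim\eps^{-1}|q-q'|+|p-p'|$. Combine these bounds with \eqref{err}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{opt}

We use the following elementary fact. If two solitons $\Gamma_\sigma P$
and $\Gamma_{\sigma'}P$ are at a small distance $\delta$ in $L^2$, then
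$|Q-Q'|+|p-p'|\lesssim\delta$. To see this, compare their moduli and the
moduli of their Fourier transforms.

\subsection{The order of the error}
Let $W_2=\frac12D^2V(x_0)[y,y]\not\equiv0$. Choose a real
$\phi\in C_c^\infty$ with $\phi\perp P$, $\phi\perp y_jP$ and
$(W_2P,\phi)=1$. With $\sigma(s)$ from the proof of Theorem~\ref{main},
write $\Gamma_\sigma^{-1}U=P+\psi$. For $s\le1$ we have
$\|\psi\|_{H^1}\lesssim\eps^2$ and $q=x_0+O(\eps)$. By \eqref{frame} and
\eqref{mod},
\begin{equation}\label{low}
-\partial_s(\IM\psi,\phi)=(\RE\psi,L_+\phi)+\eps^2+O(\eps^3).
\end{equation}
Suppose that $U(s)$ is within $c\eps^2$ of some soliton in $L^2$ for
every $s\in[0,1]$. Then $\psi(s)$ is within $O(c\eps^2+\eps^4)$ of the
span of $iP$, $iy_jP$ and $\partial_jP$. Hence $(\IM\psi,\phi)$ and
$(\RE\psi,L_+\phi)$ are $O(c\eps^2+\eps^4)$. For small $c$ this
contradicts \eqref{low}, integrated over $[0,1]$. This proves (i).

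\subsection{The range of frequencies}
Take $V=\nu|x|^{2k}\chi(x)$, with $k\ge1$ and a small $\nu\ne0$ to be
chosen, and put $\mathsf W=V(\eps\,\cdot)$. The solution $U$ is radial.
While it is close to a soliton, write $U=e^{i\theta}(P+r)$ with
$r=r_1+ir_2$ and $\theta=\arg\int UP$, so that $r_2\perp P$. A soliton
close to $U$ is close to its own reflection. By the fact above,
$\|r\|_2$ and $\|r\|_{H^1}$ are therefore bounded by a constant times the
corresponding distances from $U$ to the family of solitons.

With $\vartheta=\partial_s\theta-\omega$, we have
\begin{equation}\label{req}
i\partial_sr=L_\omega r+n_P(r)+(\mathsf W+\vartheta)(P+r),\qquad r(0)=0.
\end{equation}
Pairing with $P$ gives
\begin{equation}\label{phase}
m_\omega\vartheta=-(r_1,L_+P)+O(\eps^{2k}+\|r\|_{H^1}^2).
\end{equation}
Conservation of mass and energy gives
\begin{equation}\label{cons}
2(r_1,P)=-\|r\|_2^2,\qquad
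(L_\omega r,r)+(\mathsf Wr,r)=O(\eps^{2k}\|r\|_2+\|r\|_{H^1}^3).
\end{equation}

\emph{Negative slope.} If $\frac d{d\omega}m_\omega<0$, the linearized
operator has a positive eigenvalue \cite{Gr}: there are $\gamma>0$ and
nonzero real radial $e_1,e_2\in H^2$ with $L_+e_1=-\gamma e_2$ and
$L_-e_2=\gamma e_1$. In particular $e_1\perp P$ and $(L_+e_1,e_1)<0$. The
radial function $Pe_1$ decays exponentially, so its moments cannot all
vanish. Choose $k\ge1$ with $(|y|^{2k}P,e_1)\ne0$. By Lemma~\ref{lor},
$L_+$ is coercive on radial functions orthogonal to $e_2$. For small
$\nu$ and small $\|r\|_{H^1}$, \eqref{cons} then gives
\[
\|r\|_{H^1}\lesssim|(r_1,e_2)|+\eps^{2k}.
\]
Let $A=(r_1,e_2)-\gamma^{-1}(\mathsf WP,e_1)$ and $B=(r_2,e_1)$. Changing
the sign of $(e_1,e_2)$ if necessary, $A_0:=A(0)$ is positive and
comparable to $\eps^{2k}$. Note that $\|\mathsf We_j\|_2\to0$ as
$\eps\to0$. By \eqref{req} and \eqref{phase}, there is $\delta_0>0$
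independent of $\eps$ such that, as long as $\|r\|_{H^1}\le\delta_0$,
\[
|\partial_sA-\gamma B|+|\partial_sB-\gamma A|
\le\tfrac\gamma7(|A|+A_0).
\]
Put $\zeta=A+B$. While $\zeta\ge A_0/2$ and $|A-B|\le2\zeta$, the
right-hand side is at most $\gamma\zeta/2$. Hence
$\partial_s|A-B|\le\gamma\zeta/2\le\partial_s\zeta$. Since $B(0)=0$, the
two conditions persist and $\zeta\ge A_0e^{\gamma s/2}$. So
$\|r\|_{H^1}$ reaches $\delta_0$ at a time $s=O(|\log\eps|)$.

\emph{Zero slope.} The mechanism here is related to that of \cite{CP}.
Let $v=\partial_\omega P$, so that $v\perp P$ and $L_+v=-P$. On each
component of $\{v>0\}$, the restriction of $v$ makes the form of $L_+$
negative. Since $L_+$ has only one negative eigenvalue, there is only one
component. Thus $\pi(|y|^2)v\ge0$ for some nonzero polynomial $\pi$ of
degree at most two. As $v\perp P$, we can choose $k\in\{1,2\}$ with
$M_k:=(|y|^{2k}P,v)\ne0$. Set
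\[
\gamma_1=\tfrac32\|v\|_2^2+\int(10P^3-3P)v^3,
\]
and choose the sign of $\nu$ so that $\nu M_k\gamma_1\ge0$.

Suppose that \eqref{err} holds. Then $\|r\|_2\lesssim\eps^2$ and
$\|r\|_{H^1}\lesssim\eps$ for $s\le c\eps^{-2}$. Write $r=av+r^\perp$,
with $a$ real and $r^\perp\perp v$. By Lemma~\ref{lor}, $L_+$ is coercive
on radial functions orthogonal to $P$ and $v$. Since
$(r_1^\perp,P)=O(\eps^4)$, \eqref{cons} gives
\[
\|r^\perp\|_{H^1}^2\le C'(\eps^6+\eps^{2k+2})
+(C''|\nu|+C'\eps)\|r^\perp\|_{H^1}^2,
\]
where $C''$ depends only on $\omega$ and $\chi$. For small $\nu$, we
obtain $\|r^\perp\|_{H^1}\lesssim\eps^{k+1}$. Pairing \eqref{req} with
$v$,
\[
-\partial_s(r_2,v)=\nu M_k\eps^{2k}
+\Big[\tfrac12\|r\|_2^2+(n_P(r),v)+\vartheta(r_1,v)\Big]+O(\eps^{2k+2}).
\]
If $k=1$, the bracket is $O(\eps^4)$. If $k=2$, then
$\vartheta=a+O(\eps^3)$ by \eqref{phase}, and the bracket equals
$\gamma_1a^2+O(\eps^5)$. In both cases $\partial_s(r_2,v)$ has constant
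sign and modulus at least a multiple of $\eps^{2k}$. At $s=c\eps^{-2}$
this gives $\eps^{2k-2}\lesssim\|r^\perp\|_2\lesssim\eps^{k+1}$, which is
false for small $\eps$. This proves (ii).

\subsection{The lifetime}
We regard $V$ as a function of the radius, so that
$V'(\varrho)=2\varrho(1-\Lambda\varrho^2)e^{-\varrho^2}$. Let
$\beta\ge10$ be a constant, to be fixed below in terms of $\omega$ only.
For large $\Lambda$,
\[
V'\le1\ \text{on }[0,2],\qquad V'\le-20\beta^2\ \text{on }[2,3],\qquad
V'\le0\ \text{on }[3,\infty).
\]
From now on $\varrho=|X|$. Choose a smooth even function $\ell$ with
$\ell(0)=0$ such that
\begin{itemize}
\item $\ell''\ge2\eps$ on $[0,2/\eps]$, and $\beta\le\ell'\le2\beta$ on
$[1,2/\eps]$;
\item $\ell''\ge-4\beta\eps$ and $-\frac1{4\varrho}\le\ell'\le2\beta$ on
$[2/\eps,3/\eps]$;
\item $\ell'=-\frac1{4\varrho}$ on $[3/\eps,\infty)$.
\end{itemize}
Let $a(\varrho)=\int_0^\varrho e^{2\ell}$. Inserting the bounds on
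$\ell'$ in
$a/a'=\int_0^\varrho e^{2\ell(\varrho')-2\ell(\varrho)}d\varrho'$ gives
\begin{equation}\label{abd}
\frac\varrho{1+4\beta\min(\varrho,3/\eps)}\le\frac a{a'}\le2\varrho,
\qquad\frac a{a'}\le2\ \text{ on }[0,2/\eps].
\end{equation}
Checking each of the three ranges, we obtain
\begin{equation}\label{rep}
\ell''-\eps V'(\eps\varrho)\frac a{a'}\ge0.
\end{equation}

Put $I(s)=\int a\IM(\bar U\partial_\varrho U)$, $Z=e^\ell U$ and
$\mathsf D=\|\partial_\varrho Z\|_2$, and let $\nabla^\perp$ be the
angular part of the gradient. The localized virial identity, rewritten in
terms of $Z$ as in \cite{KMM}, reads
\begin{multline*}
\partial_sI=2\mathsf D^2+2\int\frac a\varrho|\nabla^\perp U|^2
+\int\Big(\ell''-\eps V'(\eps\varrho)\frac a{a'}\Big)|Z|^2\\
+\int\Big(a'+\frac{2a}\varrho\Big)
\Big(\frac23|U|^6-\frac12|U|^4\Big).
\end{multline*}
Fix $s\le T/\eps$. By hypothesis $|U|\le P(\cdot-Q)+|w|$, where
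$|Q|\le1/\eps$, $w$ is the difference between $U$ and a soliton, and
$\|w\|_{H^1}\le2K\eps$. By \eqref{abd} and \eqref{rep},
\[
\partial_sI\ge2\mathsf D^2+2\int\frac a\varrho|\nabla^\perp U|^2
-5\int|w|^2|Z|^2-5\int P(X-Q)^2|Z|^2.
\]
The Sobolev inequality and \eqref{abd} give
\[
\int|w|^2|Z|^2\lesssim K^2\eps^2\|\nabla Z\|_2^2
\lesssim K^2\eps^2\mathsf D^2
+K^2\beta\eps\int\frac a\varrho|\nabla^\perp U|^2.
\]
Hence, for small $\eps$,
\begin{equation}\label{vir}
\partial_sI\ge\tfrac32\mathsf D^2-5\int P(X-Q)^2|Z|^2.
\end{equation}

Let $\mathsf z(\varrho)$ be the $L^2$ norm of $Z$ on the sphere
$S_\varrho$ of radius $\varrho$. Since
$\int_0^\infty\|\partial_\varrho(\varrho Z)\|_{L^2(\mathbb S^2)}^2
d\varrho=\mathsf D^2$, we have
\[
|\mathsf z(\varrho)-\mathsf z(\varrho')|
\le\mathsf D|\varrho-\varrho'|^{1/2}.
\]
The trace inequality $\|f\|_{L^2(S_\varrho)}\le\|f\|_{H^1}$ gives
$\mathsf z\le C_0e^\ell$, with $C_0=\|P\|_{H^1}+1$. Let
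$\varrho_1=|Q|+R_0$, with $R_0\ge1$. Then
$\mathsf z\le C_0e^{\ell(\varrho_1)}$ for $\varrho\le\varrho_1$, and
\[
\mathsf z(\varrho)^2\le2C_0^2e^{2\ell(\varrho_1)}
+2\mathsf D^2(\varrho-\varrho_1)\qquad(\varrho\ge\varrho_1).
\]
As $P(X-Q)\lesssim e^{-\sqrt\omega\,|\varrho-|Q||}$, it follows that
\[
5\int P(X-Q)^2|Z|^2\le C_1e^{2\ell(\varrho_1)}
+C_1e^{-2\sqrt\omega R_0}\mathsf D^2,
\]
where $C_1$ depends only on $\omega$. Fix $R_0$ so that
$C_1e^{-2\sqrt\omega R_0}\le\frac12$.

The sphere $S_{\varrho_1+1}$ contains a cap of area $\pi$ within distance
$R_0+2$ of $Q$. So $\|U\|_{L^2(S_{\varrho_1+1})}\ge c_1$ for small
$\eps$, where $c_1>0$ depends only on $\omega$. Consequently
\[
\mathsf D\ge\mathsf z(\varrho_1+1)-\mathsf z(\varrho_1)
\ge(c_1e^\beta-C_0)e^{\ell(\varrho_1)}.
\]
Fix $\beta$ so that $c_1e^\beta-C_0\ge(C_1+1)^{1/2}$. Then \eqref{vir}
gives $\partial_sI\ge e^{2\ell(\varrho_1)}\ge1$ on $[0,T/\eps]$.

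On the other hand, $a\le e^{C/\eps}\langle\varrho\rangle^{1/2}$. The norm
$\|U\|_{H^1}$ is bounded on $[0,T/\eps]$, and
$\partial_s\|XU\|_2\le2\|\nabla U\|_2$. Therefore
$|I(s)|\le e^{C/\eps}(1+s)^{1/2}$, with a larger $C$. We conclude that
$s\le2e^{C/\eps}(1+s)^{1/2}$ for all $s\le T/\eps$, which proves (iii).
\qed

\end{document}
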